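\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\En}{\mathsf{H}}
\newcommand{\Sn}{\mathsf{S}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]

\begin{document}

\centerline{\LARGE\bf Sharp bounds on trap currents and}
\smallskip
\centerline{\LARGE\bf dynamical entropy for Fermionic systems}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}
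We first bound the number of particles absorbed by a trap of finite rank, from above and from below, by a covering sum of its spectral measure. The bounds hold at all times and for every unitary dynamics, and they give the exact range of the current exponent. For Bernoulli measures we find the current up to a constant factor. Next we turn to free Fermions. We determine, again up to a constant factor, the entropy produced by any non-degenerate local partition, quasi-free or not: it grows with the exponent of the trap. Arbitrary local partitions can produce more, and we find the optimal exponent for them as well.

\section{Introduction}

A localised trap in a homogeneous quantum system absorbs $N(t)$ particles up to time $t$. Alicki, Fannes, Haegeman and Vanpeteghem~\cite{afhv} related the current $J(t)=N(t)-N(t-1)$ of a one-state trap to the spectral measure $\mu$ of that state. They proved that its limit is positive for absolutely continuous $\mu$ and zero for singular $\mu$. For free Fermions they showed that the entropy produced by the trap, in the sense of~\cite{af}, is at least a constant times $N(t)$. They expected this bound to give the correct growth exponent, and they expected the exponent not to depend on the size of the trap.

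The dichotomy reappeared in the theory of monitored quantum recurrence~\cite{gvww} and was extended there to subspaces of finite dimension~\cite{bgvw}. These papers also identify the case of bounded $N$. Decay laws for absolutely continuous spectra are studied in~\cite{tkb}. For singular $\mu$ the problem amounts to estimating the mean modulus of an inner function, a classical subject~\cite{ahern}, but in terms of a Clark measure of that function. The only decay rates in this setting that we are aware of are those of~\cite{afhv}, which bound the exponent from below for atomic and for Bernoulli measures. On the entropy side, the CNT entropy vanishes for singular spectrum~\cite{sv}, but this gives no information on sublinear growth.

Our aim is to replace both the dichotomy and the entropy bound by sharp two-sided estimates. Cut the circle in $t$ equal arcs $I$ and put $M(t)=\sum_I\min\{1,t\mu(I)\}$. In Section~\ref{s2} we prove, for every trap of finite rank,
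\[
 c\,\sup_s\min\bigl\{M(s),\,t\,(M(s)/s)^3\bigr\}\le N(t)\le C\,M(t).
\]
If $M$ and $N$ grow with exponents $1-\chi$ and $1-\gamma$, this says that $\chi\le\gamma\le3\chi/(1+2\chi)$. The whole range occurs, and $\gamma$ can depend on the size of the trap. In Section~\ref{s3} we show that $J(t)$ is of exact order $t^{-\chi}(\log t)^{-3/2}$ for the Bernoulli measures, where~\cite{afhv} obtained $\gamma\ge\chi/(1+\chi)$.

Section~\ref{s4} deals with operational partitions in the algebra of the trap states. Under a non-degeneracy condition, their entropies are all comparable to a single one-particle quantity, whose exponent is $1-\gamma$. Without any condition the exponent is at most $(2-2\gamma)/(2-\gamma)$, and this value is attained.

We write $X\lesssim Y$ if $X\le CY$ with a constant that depends only on the fixed data and never on time, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. The Hilbert--Schmidt norm is $\|\cdot\|_2$.

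\section{Traps of finite rank}\label{s2}

Let $U$ be a unitary on a Hilbert space $\g H$. A trap is an operator $0\le A\le1$ whose range $\g K$ has finite dimension $d\ge1$. Let $P$ be the projector on $\g K$. As in~\cite{afhv}, put
\[
 W:=U^*(1-A),\qquad D_t:=1-W^{*t}W^t,\qquad N(t):=\tr D_t .
\]
The current $J(t)=\tr D_1W^{t-1}W^{*(t-1)}$ is non-increasing. Hence $J(t)\le N(t)/t$ and
\begin{equation}\label{abel}
 N(t)\asymp\sum_{s\ge0}r^{2s}J(s+1),\qquad r:=\e^{-2\pi/t}.
\end{equation}
The operator $V_t:=U^tW^t=(1-U^{t-1}AU^{1-t})\cdots(1-A)$ preserves the finite dimensional space $\g L_t:=\g K+U\g K+\dots+U^{t-1}\g K$ and is the identity on its orthogonal complement. Therefore also $\tr(1-W^tW^{*t})=N(t)$.

The strength of the trap only affects constants. The following comparison is a discrete version of one familiar in control theory~\cite{haraux}.

\begin{lemma}\label{strength}
Let $p$ be the smallest non-zero eigenvalue of $A$ and let $D_t^P$ belong to the trap $P$. Then $\frac p4D_t^P\le D_t\le p^{-2}D_t^P$.
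\end{lemma}

\begin{proof}
Put $f_s=(U^*(1-P))^sf$, $f'_s=W^sf$, $g_s=Pf_s$ and $g'_s=Pf'_s$. Then
\[
 \|f'_{s+1}-f_{s+1}\|^2=\|f'_s-f_s\|^2-\|g'_s-g_s\|^2+\|(1-A)g'_s\|^2 .
\]
Summing over $s<t$ gives $\|g'-g\|\le(1-p)\|g'\|$ in $\g K^t$, so $p\|g'\|\le\|g\|\le2\|g'\|$. Finally, $\langle f,D^P_tf\rangle=\|g\|^2$ and $p\|g'\|^2\le\langle f,D_tf\rangle\le\|g'\|^2$.
\end{proof}

We may therefore take $A=P$ from now on. Identify the circle with $\mathbb R/\mathbb Z$, write $U=\int\e^{2\pi ix}E(\dd x)$, and let $\mathsf m(\dd x)$ be the compression of $E(\dd x)$ to $\g K$. The spectral measure of the trap is $\mu:=d^{-1}\tr\mathsf m$ and its covering sum is
\[
 M(t):=\sum_{k=0}^{t-1}\min\Bigl\{1,\ t\,\mu\bigl([\tfrac kt,\tfrac{k+1}t)\bigr)\Bigr\}.
\]
For $z=r\e^{2\pi iy}$ in the unit disc, let $R(z)$ be the compression of $(1-zU^*)^{-1}$ to $\g K$. With the Poisson kernel $\delta_r(x)=(1-r^2)/|1-r\e^{2\pi ix}|^2$ we have
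\begin{equation}\label{reR}
 R(z)+R(z)^*=1+\int\delta_r(y-x)\,\mathsf m(\dd x).
\end{equation}
In particular $B(z):=R(z)^{-1}$ exists. The renewal equation of~\cite{afhv,bgvw} takes the form
\begin{equation}\label{renewal}
 P(1-zU^*)^{-1}=R(z)\,P(1-zW)^{-1},
\end{equation}
as one checks by multiplying on the right with $1-zW$.

\begin{theorem}\label{main}
For every unitary $U$, every trap $A$ of finite rank and all integers $s,t\ge1$,
\[
 c\,\min\Bigl\{M(s),\ t\Bigl(\frac{M(s)}s\Bigr)^3\Bigr\}\le N(t)\le C\,M(t).
\]
The constants $c,C>0$ depend only on the rank and on the smallest non-zero eigenvalue of $A$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} By~\eqref{abel}, \eqref{renewal} and Parseval's formula,
\begin{equation}\label{parseval}
 N(t)\asymp t\iint\delta_r(y-x)\,\tr\bigl[(B^*B)(r\e^{2\pi iy})\,\mathsf m(\dd x)\bigr]\,\dd y .
\end{equation}
By~\eqref{reR}, $B^*B\le B^*(R+R^*)B=B+B^*$. The last function is harmonic, so
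\begin{equation}\label{key}
 \int\delta_r(y-x)\,(B^*B)(r\e^{2\pi iy})\,\dd y\le(B+B^*)(r^2\e^{2\pi ix}).
\end{equation}
With $X=R+R^*$, expanding $(B-2X^{-1})^*X(B-2X^{-1})\ge0$ gives $B+B^*\le4X^{-1}$. If $x$ lies in an arc $I$ of length $1/t$, then $X(r^2\e^{2\pi ix})\ge1+c\,t\,\mathsf m(I)$. Hence
\[
 N(t)\lesssim\sum_I\tr\bigl[t\,\mathsf m(I)\,(1+c\,t\,\mathsf m(I))^{-1}\bigr]\lesssim M(t).
\]

\emph{Lower bound.} Define $O,O':\g H\to\g K^s$ by
\[
 Of=(PU^{*j}f)_{0\le j<s},\qquad O'f=(PW^jf)_{0\le j<s}.
\]
By~\eqref{renewal}, $O=\cl RO'$, where $\cl R$ is lower triangular with blocks $PU^{*(j-k)}P$, $j\ge k$. Its diagonal is the identity and $\cl R+\cl R^*=1+OO^*$.

The next step is a matrix form of the weak-type bound for the Hilbert transform. For $\delta>0$ put $Y=\delta\cl R(1+\delta\cl R)^{-1}$. Then
\[
 Y+Y^*-2Y^*Y=\delta(1+\delta\cl R^*)^{-1}(\cl R+\cl R^*)(1+\delta\cl R)^{-1}\ge0 ,
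\]
and $Y$ is triangular with diagonal $\delta/(1+\delta)$. Thus
\begin{equation}\label{split}
 \|Y\|\le1,\qquad\|Y\|_2^2\le\delta sd,\qquad O=YO+\delta^{-1}YO' .
\end{equation}

We cut off the heavy arcs with $Z=\sum_I\min\{1,(s\mu(I))^{-1/2}\}E(I)$, the sum running over the $s$ arcs in $M(s)$. Then $\|OZ\|_2^2=d\,M(s)$. For a unit vector $\varphi\in\g K$ and a polynomial $p$ of degree less than $s$, regarded as a function of $x$,
\[
 \|Zp(U)\varphi\|^2\le\frac ds\sum_I\sup_I|p|^2\le d\int\Bigl(|p|^2+\frac2s|pp'|\Bigr)\dd x\lesssim\int|p|^2\,\dd x .
\]
Applying this to a basis of $\g K$ shows that $\|OZ\|=\|ZO^*\|\lesssim1$.

Let $Q$ be the spectral projector of $1-W^tW^{*t}$ for $(\frac12,1]$. Its rank is at most $2N(t)$ and $1-Q\le2W^tW^{*t}$. Let $Q'$ project on the range of $ZQ$ and put $Z'=Z(1-Q')$. Since $QZ'=0$ and $\|Z'\|\le1$,
\[
 \|O'Z'\|_2^2\le2\|O'W^t\|_2^2=2\bigl(N(t+s)-N(t)\bigr)\le2sN(t)/t .
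\]
Together with~\eqref{split} this gives
\[
 d\,M(s)=\|OZQ'\|_2^2+\|OZ'\|_2^2\lesssim N(t)+\delta s+\delta^{-2}sN(t)/t .
\]
The choice $\delta^3=N(t)/t$ yields $M(s)\lesssim N(t)+s(N(t)/t)^{1/3}$, which is the lower bound.
\end{proof}

Let $w$ be the density of the absolutely continuous part of $\mu$ and $m=\int\min\{1,w\}\,\dd x$. By martingale convergence $2^{-n}M(2^n)\to m$, so that
\[
 m^3\lesssim\lim_{t\to\infty}J(t)\lesssim m .
\]
This contains the two theorems of~\cite{afhv} and the recurrence criteria of~\cite{gvww,bgvw}.

If $\mu$ is atomic with masses $\rho_j\lesssim j^{-\alpha}$, $\alpha>1$, then $M(t)\le\sum_j\min\{1,t\rho_j\}\lesssim t^{1/\alpha}$. The current thus decays at least with exponent $(\alpha-1)/\alpha$, against $(\alpha-1)/(2\alpha-1)$ in~\cite{afhv}. The first example below shows that this is optimal.

The remainder of the section concerns sharpness. For $d=1$ and $\im\zeta>0$ put
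\[
 \Phi(\zeta):=2R(\e^{2\pi i\zeta})-1=i\int\cot\pi(\zeta-x)\,\mu(\dd x),\qquad q:=\frac{4\re\Phi}{|1+\Phi|^2}.
\]
Formula~\eqref{parseval} becomes
\begin{equation}\label{rankone}
 N(t)\asymp t\int_0^1q(y+i/t)\,\dd y .
\end{equation}
Multiplying $\mu$ by a constant changes $q$ and $M$ by bounded factors, so we shall not normalise the measures in our examples.

\begin{lemma}\label{dual}
Let $d=1$ and suppose that the support of $\mu$ has a single accumulation point. Each arc complementary to the support contains at most one zero $y$ of $\Phi$, and
\[
 N(t)\lesssim1+\sum_y\min\{1,t\nu_y\},\qquad \nu_y:=\Bigl(\int\frac{\mu(\dd x)}{\sin^2\pi(y-x)}\Bigr)^{-1}.
\]
If $\mu$ has an atom of mass $\rho$ at $x$, and $\tilde\Phi$ is $\Phi$ with that atom omitted, then $\nu_y\le\rho^{-1}\sin^2\pi(y-x)\le\rho/|\tilde\Phi(y)|^2$.
\end{lemma}

\begin{proof}
On each complementary arc $-i\Phi$ is real and strictly decreasing. By Herglotz' theorem, $1/\Phi$ is the transform of a probability measure $\nu$, and it has the same $q$. Away from the zeros $y$ and the accumulation point, $1/\Phi$ extends analytically to the real axis with imaginary values. So $\nu$ is carried by these points, and the residue at $y$ gives $\nu(\{y\})=\nu_y$. Now use~\eqref{rankone} and apply Theorem~\ref{main} to $\nu$. The last claim follows from $|\tilde\Phi(y)|=\rho|\cot\pi(y-x)|$.
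\end{proof}

\begin{proposition}\label{range}
If $M(t)=t^{1-\chi+o(1)}$ and $N(t)=t^{1-\gamma+o(1)}$, then
\[
 \chi\le\gamma\le\frac{3\chi}{1+2\chi}.
\]
For each $0<\chi<1$, every $\gamma$ in this range occurs with $d\le2$, and both end points occur with $d=1$.
\end{proposition}

\begin{proof}
The inequalities follow from Theorem~\ref{main} with $s=\lceil t^{1/(1+2\chi)}\rceil$.

Write $\chi=\beta/(1+\beta)$ and put
\[
 x_j=\tfrac14j^{-\beta},\qquad \rho_j=x_j-x_{j+1},\qquad \mu_1=\sum_{j\ge1}\rho_j\delta_{x_j},\qquad \mu_2=\delta_0+\mu_1,
\]
where $\delta_x$ now denotes a point mass. Atoms with $\rho_j\ge1/t$ lie in different arcs of length $1/t$, so $M(t)\asymp t^{1-\chi}$ for both measures. For $0<\eta\le\frac12$, comparison with $\int_0^1(|\re\zeta-x|+\eta)^{-1}\dd x$ shows that the atoms $x_k$ with $|\zeta-x_k|\gtrsim\rho_k+\eta$ contribute $O(\log(1/\eta))$ to $\Phi(\zeta)$ when $0\le\re\zeta\le\frac14$.

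Consider $\mu_1$, and let $j$ be the first index with $\rho_j\le1/t$, so that $x_j\asymp t^{-\chi}$. At the points $y+i/t$ with $0\le y\le x_j$ we have $\re\Phi\gtrsim1$ and $|\Phi|\lesssim\log t$. By~\eqref{rankone}, $N(t)\gtrsim t^{1-\chi}/\log^2t$. Hence $\gamma=\chi$.

Consider $\mu_2$ and the zero $y\in(x_{j+1},x_j)$ of its transform. Omit the nearest atom. The other atoms $x_k$ contribute $O(\log j)$, while the atom at $0$ contributes a term of order $j^\beta$. For large $j$, Lemma~\ref{dual} gives $\nu_y\lesssim j^{-1-3\beta}$, and so $N(t)\lesssim t^{1/(1+3\beta)}=t^{(1-\chi)/(1+2\chi)}$. This matches the lower bound of Theorem~\ref{main} up to a constant.

For an intermediate $\gamma$, take the direct sum of the system $\mu_2$ with parameter $\chi$ and the system $\mu_1$ with parameter $\gamma$. Under direct sums $N$ is additive, and so is $M$ up to constants.
\end{proof}

In the system $\mu_2$, adding the eigenvector at $0$ to the trap changes $N$ into $1$ plus the function $N$ of $\mu_1$. One additional trap state thus moves the exponent from one end of the range to the other.

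\section{Traps with a Bernoulli spectrum}\label{s3}

Let $d=1$ and let $\mu$ be the law of a number in $[0,1)$ whose binary digits are independent and equal to $1$ with probability $p\ne0,\frac12,1$. Define the Chernoff exponent $\chi\in(0,1)$ by
\begin{equation}\label{chernoff}
 2^{-\chi}=\min_{0<s<1}\tfrac12\bigl((2p)^s+(2-2p)^s\bigr)
\end{equation}
and let $s_*$ be the minimiser. Since $\min\{1,x\}\le x^{s_*}$, Theorem~\ref{main} gives at once $J(t)\lesssim t^{-\chi}$. The true current is smaller by the factor $(\log t)^{-3/2}$, which is familiar from centred random walks on the affine group~\cite{lp}.

For a binary word $u=u_1\dots u_n$, let $I_u$ be the corresponding dyadic arc and let $\zeta_u$ be the point at height $2^{-n}$ above its centre. Put $\e^{S(u)}=2^n\mu(I_u)$ and $S_k=S(u_1\dots u_k)$. Under the probability
\begin{equation}\label{tilt}
 \Pb(u)=2^{-n}\,2^{\chi n}\,\e^{s_*S(u)}
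\end{equation}
the $S_k$ form a centred random walk. Its two possible steps differ by $\Delta=|\log(p/(1-p))|$, and the upward step $b$ is smaller than $\log2$.

We need the standard ballot estimate, see e.g.~\cite{aid}: for $x,y\ge0$,
\begin{equation}\label{ballot}
 \Pb\bigl(\max_{k\le n}S_k\le x,\ S_n\ge x-y\bigr)\lesssim(1+x)(1+y)^2(1+n)^{-3/2}.
\end{equation}
It holds for lattice walks too. Indeed, a centred walk with finite non-zero variance stays below $x$ for $n$ steps with probability $O((1+x)n^{-1/2})$~\cite{koz}. Apply this to the first third of the path and to the reversed last third. The increment over the middle third must then fall in a given interval of length $y$, which has probability $O((1+y)n^{-1/2})$. We shall also use that a convolution of two sequences that are $O((1+n)^{-3/2})$ is again $O((1+n)^{-3/2})$.

Let $m_k$ be $2^k$ times the mass of $I_{u_1\dots u_k}$ together with its two neighbours. Splitting the integral into dyadic shells gives
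\begin{equation}\label{shells}
 |\Phi(\zeta_u)|\lesssim\sum_{k=0}^nm_k,\qquad \e^{S(u)}\lesssim\re\Phi(\zeta_u)\lesssim\sum_{k=0}^n2^{k-n}m_k .
\end{equation}
A neighbour of $I_{u_1\dots u_k}$ is obtained by flipping all digits after some position $j<k$ for which $u_{j+2}=\dots=u_k$. Call this last condition $\cl C_{jk}$; it is void for $j\ge k-2$. Since $4p(1-p)\le1$,
\begin{equation}\label{neigh}
 m_k\le3\max_{j\le k}\e^{2S_j-S_k},\qquad m_k\le3\max_{j\le k}\,\e^{S_j}2^{k-j}\,1_{\cl C_{jk}} .
\end{equation}

The difficulty is that $|\Phi|$ may become small again after the walk has been high, because of cancellations in $\im\Phi$. The next lemma will show that this is rare. Call $u$ a \emph{record} if $S_k\le S(u)$ for all $k\le n$.

\begin{lemma}\label{swap}
There are two words $v,v'$, with the same length and the same number of ones, and a constant $C_1$ such that for every record $u$ and every word $u'$
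\[
 \e^{S(u)}\le|\Phi(\zeta_{uvu'})-\Phi(\zeta_{uv'u'})|\le C_1\e^{S(u)} .
\]
\end{lemma}

\begin{proof}
Implied constants in this proof depend only on $p$. For a record, \eqref{neigh} gives $m_k\le3\e^{S(u)+b(n-k)}$, so $\re\Phi(\zeta_u)\lesssim\e^{S(u)}$ by~\eqref{shells}.

Let $\Phi_u$ be the contribution of $I_u$ to $\Phi$. Differentiating the kernel along the segment from $\zeta_u$ to $\zeta_{u01u'}$, we find for all words $u,u'$
\begin{equation}\label{outside}
 |(\Phi-\Phi_u)(\zeta_{u01u'})-(\Phi-\Phi_u)(\zeta_u)|\lesssim\re\Phi(\zeta_u).
\end{equation}
Let the word $w$ begin with $01$. The function $\cot\pi\xi-1/(\pi\xi)$ is bounded for $|\re\xi|\le\frac34$, so self-similarity gives $\Phi_u(\zeta_{uw})=\e^{S(u)}(\Phi(\zeta_w)+O(1))$. For a record $u$ we conclude that
\begin{equation}\label{selfsim}
 \Phi(\zeta_{uw})=(\Phi-\Phi_u)(\zeta_u)+\e^{S(u)}\bigl(\Phi(\zeta_w)+O(1)\bigr).
\end{equation}
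If moreover $\re\Phi(\zeta_w)\le1$, then $\re\Phi(\zeta_{uw})\lesssim\e^{S(u)}$, and~\eqref{outside} for the word $uw$ gives
\[
 \Phi(\zeta_{uw01u'})=\Phi(\zeta_{uw})+\bigl[\Phi_{uw}(\zeta_{uw01u'})-\Phi_{uw}(\zeta_{uw})\bigr]+O(\e^{S(u)}).
\]
Let $w'$ be a second such word, with the same length and the same number of ones. The restrictions of $\mu$ to $I_{uw}$ and $I_{uw'}$ are translates of each other, so the square bracket is the same for $w$ and $w'$. With $v=w01$ and $v'=w'01$, \eqref{selfsim} yields
\[
 \Phi(\zeta_{uvu'})-\Phi(\zeta_{uv'u'})=\e^{S(u)}\bigl(\Phi(\zeta_w)-\Phi(\zeta_{w'})+O(1)\bigr).
\]
It remains to choose $w,w'$ such that $|\Phi(\zeta_w)-\Phi(\zeta_{w'})|$ exceeds a given constant.

As $\mu$ is singular, $\Phi$ has finite imaginary non-tangential limits Lebesgue almost everywhere. These are not essentially bounded on $I_{01}$. Otherwise, take a smooth non-zero $\phi\ge0$ supported inside $I_{01}$. The boundary values of the transform of $\phi\mu$ differ from those of $\phi\Phi$ by a bounded function, and so would be bounded. That transform belongs to the Hardy space $H^{1/2}$, hence would be bounded by Smirnov's theorem~\cite{duren}. Then $\phi\mu$ would be absolutely continuous, which is false.

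The limits therefore differ by more than the given constant on a set of pairs $(x,x')\in I_{01}^2$ of positive Lebesgue measure. By recurrence of the symmetric random walk, almost every pair has infinitely many $n$ for which the first $n$ digits of $x$ and $x'$ contain equally many ones. Take these digits for $w$ and $w'$, with $n$ large.
\end{proof}

\begin{theorem}\label{bern}
For the Bernoulli measure, with $\chi$ given by~\eqref{chernoff} and $t\ge2$,
\[
 J(t)\asymp t^{-\chi}(\log t)^{-3/2}.
\]
Moreover, there is an $a\in(0,1)$ such that $\tr D_t^a\asymp N(t)\asymp t^{1-\chi}(\log t)^{-3/2}$.
\end{theorem}

\begin{proof}
The first claim follows from the second, because
\[
 \frac{N(kt)-N(t)}{kt}\le J(t)\le\frac{N(t)}t
\]
and $k$ may be taken large and fixed. As $D_t$ increases with $t$ and $N(t)\le\tr D_t^a$, it suffices to bound $N(t)$ from below and $\tr D_t^a$ from above for $t=2^n$.

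\emph{Lower bound.} Let $\Omega_n$ be the event that $\max_{k\le n}S_k\le0$ and $S_n\ge-\Delta$. By Stirling's formula $\Pb(-\Delta\le S_n\le0)\gtrsim n^{-1/2}$. Shifting such a word cyclically, so that it starts at a maximum of the walk, puts it in $\Omega_n$. Hence $\Pb(\Omega_n)\gtrsim n^{-3/2}$.

We have $\Pb(\cl C_{jk})\lesssim\theta^{k-j}$ for some $\theta<1$. Choose $0<\delta<1$ with $2^\delta\theta<1$. Use~\eqref{shells} and~\eqref{neigh}, decompose according to $S_j\in(-y-1,-y]$, and apply~\eqref{ballot} before time $j$ and after time $k$:
\[
 \Eb\bigl[|\Phi(\zeta_u)|^\delta;\Omega_n\bigr]\lesssim\sum_{j\le k\le n}\ \sum_{y=0}^\infty\frac{\e^{-\delta y}(1+y)^2}{(1+j)^{3/2}}\,(2^\delta\theta)^{k-j}\,\frac{1+y+k-j}{(1+n-k)^{3/2}}\lesssim n^{-3/2}.
\]
By Markov's inequality, $|\Phi(\zeta_u)|\lesssim1$ on a subset of $\Omega_n$ of probability $\gtrsim n^{-3/2}$. For these words $q(\zeta_u)\gtrsim1$ by~\eqref{shells}, and the Schwarz--Pick lemma gives $q(y+i/t)\gtrsim1$ on $I_u$. By~\eqref{tilt} these arcs have total length $\gtrsim2^{-\chi n}n^{-3/2}$. Now apply~\eqref{rankone}.

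\emph{Reduction of the upper bound to the walk.} Put $\varepsilon=\frac13\min\{s_*,1-s_*\}$ and $a=1-\varepsilon$. With $z_k=r\e^{2\pi i(y+k/t)}$ and $X_k=P(1-z_kW)^{-1}(1-z_k^tW^t)$,
\[
 D_t\lesssim\sum_{s<t}r^{2s}W^{*s}PW^s=\frac1t\sum_{k<t}X_k^*X_k .
\]
Each $X_k$ has rank at most one, and $\|X_k\|^2\lesssim t\,q(y+k/t+i/t)$ by~\eqref{renewal}. The functional $\tr X^a$ is monotone and subadditive on positive operators~\cite{mcc}. Averaging over $y$, we obtain
\[
 \tr D_t^a\lesssim t\int_0^1q(y+i/t)^a\,\dd y .
\]

Write $q(y+i/t)=\sum_uq_u(y)$, where $u$ runs over the words of length $n$ and
\[
 q_u(y)=|B(r\e^{2\pi iy})|^2\int_{I_u}\delta_r(y-x)\,\mu(\dd x).
\]
Put $L_u=|1+\Phi(\zeta_u)|$. From~\eqref{key} with the Schwarz--Pick lemma, and from $|B|\le2$, we get
\[
 t\int q_u\,\dd y\lesssim\frac{\e^{S(u)}}{L_u},\qquad q_u(y)\lesssim\frac{\e^{S(u)}}{(1+t\dist(y,I_u))^2}.
\]
Use the first bound and H\"older's inequality where $\dist(y,I_u)\le L_u/t$, and the second bound elsewhere. This gives $t\int q_u^a\,\dd y\lesssim\e^{aS(u)}L_u^{1-2a}$. Since $L_u\gtrsim\max\{1,\e^{S(u)}\}$, \eqref{tilt} and the choice of $\varepsilon$ imply
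\begin{equation}\label{reduced}
 \tr D_t^a\lesssim t^{1-\chi}\,\Eb\bigl[\e^{-\varepsilon|S_n|}L_u^{-\varepsilon}\bigr].
\end{equation}

\emph{Exchanging words.} Take $v,v',C_1$ from Lemma~\ref{swap}. Choose $\Lambda$ larger than $b$ times the length of $v$, and such that $C_1\sum_{l\ge1}\e^{-l\Lambda}\le\frac12$. Let $\tau_0=0$ and let $\tau_{j+1}$ be the first time after $\tau_j$ at which the walk is at least $S_{\tau_j}+\Lambda$. These times cut the sequence of digits into independent, identically distributed blocks, and each prefix of length $\tau_j$ is a record. Call a block marked if it begins with $v$ or $v'$. Let $G$ be the number of marked blocks completed by time $n$.

Exchanging $v$ and $v'$ at the start of these blocks preserves the $\tau_j$, $G$, $S_n$ and $\Pb$. It divides the words of length $n$ into classes of size $2^G$. Pass from one word of a class to another by single exchanges, and let $\tau_j$ be the start of the last block in which they differ. By Lemma~\ref{swap}, that exchange changes $\Phi(\zeta_u)$ by at least $\e^{S_{\tau_j}}\ge1$, and all others together change it by at most $\frac12\e^{S_{\tau_j}}$. The values of $\Phi(\zeta_u)$ in a class are thus at least $\frac12$ apart. The $l$-th smallest $L_u$ in the class is then $\gtrsim\sqrt l$, and the class average of $L_u^{-\varepsilon}$ is $\lesssim2^{-\varepsilon G/2}$.

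Let $f(k)$ be the probability that $\tau_1=k$, with the weight $2^{-\varepsilon/2}$ included when the first block is marked. Then $\vartheta:=\sum_kf(k)<1$, and $f(k)\lesssim k^{-3/2}$ by~\eqref{ballot}. Singling out the longest of $m$ blocks gives
\[
 f^{*m}(k)\lesssim(1+m)^{5/2}\,\vartheta^m\,(1+k)^{-3/2}.
\]
If exactly $m$ blocks are complete and $\tau_m=k$, the remaining walk starts in $[0,m(\Lambda+b)]$ and rises by less than $\Lambda$. By~\eqref{ballot}, the expectation of $\e^{-\varepsilon|S_n|}$ over such continuations is $\lesssim(1+m)^2(1+n-k)^{-3/2}$. The expectation in~\eqref{reduced} is therefore at most a constant times
\[
 \sum_{m\ge0}(1+m)^{9/2}\vartheta^m\sum_{k=0}^n(1+k)^{-3/2}(1+n-k)^{-3/2}\lesssim n^{-3/2}.\qedhere
\]
\end{proof}

For the two cases $p=1/3$ and $p=0.95$ tabulated in~\cite{afhv}, the exact exponents are $0.0209$ and $0.244$ to three significant digits. The lower bounds given there are $0.0205$ and $0.196$.

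\section{Dynamical entropy of local partitions}\label{s4}

Let $\cl A(\g H)$ be the CAR algebra with the dynamics $\Theta(a(f))=a(Uf)$. The reference state $\omega_\kappa$ is the gauge-invariant quasi-free state with symbol $\kappa1$, where $0<\kappa<1$. An operational partition is a family $\g X=(x_1,\dots,x_n)$ with $\sum_jx_j^*x_j=1$. Its refinement $\g X_t$ consists of the products
\[
 x_\bj=\Theta^{t-1}(x_{j_{t-1}})\cdots\Theta(x_{j_1})\,x_{j_0}.
\]
The entropy $\En[\omega_\kappa,\g X_t]$ of~\cite{af} is the von Neumann entropy $\Sn(\sigma)$ of the matrix $\sigma_{\mathbf i\bj}=\omega_\kappa(x_\bj^*x_{\mathbf i})$.

We consider partitions in the local algebra $\cl A(\g K)$, and $D_t$ and $N(t)$ refer to the trap $P$. Call $\g X$ \emph{graded} if each $x_j$ is even or odd. Call it \emph{non-degenerate} if it is graded and every $a(g)$, $g\in\g K$, lies in the linear span of the products $x_j^*x_k$.

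For a single mode, the absorbing partition $(1-p\,a^*a,\sqrt{2p-p^2}\,a)$ is non-degenerate for all $0<p\le1$, and so is the composition of such partitions over a basis of $\g K$. Non-degeneracy is preserved when a partition is followed by an arbitrary graded one, for instance by a local interaction. It also holds for every graded partition whose products $x_j^*x_k$ span $\cl A(\g K)$.

Let $\g X$ be graded and fix $t$. Represent $\cl A(\g L_t)$ on its Fock space $\cl F$, where $\omega_\kappa$ has a density matrix $\varrho$. For $0\le s<t$, the formula $v_s\xi=\sum_j\Theta^s(x_j)\xi\otimes e_j$ defines an isometry from $\cl F\otimes(\Cx^n)^{\otimes s}$ to $\cl F\otimes(\Cx^n)^{\otimes(s+1)}$. With $v=v_{t-1}\cdots v_0$, the matrix $\sigma$ is the restriction of $v\varrho v^*$ to $\cl E=(\Cx^n)^{\otimes t}$.

Let $\epsilon e_j=\pm e_j$ according to the parity of $x_j$. Put $b(f)=a(f)+a^*(f)$ and $b_s(f)=b(f)\otimes\epsilon^{\otimes s}$. For $\bg=(g_s)\in\g K^t$ define the real-linear map
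\[
 T(\bg)=\sum_{s<t}v_{t-1}\cdots v_s\,b_s(U^sg_s)\,v_{s-1}\cdots v_0 .
\]
We have $v_sb_s(f)=b_{s+1}(f)v_s$ whenever $f\perp U^s\g K$. Moreover $V_sf=V_{s+1}f+U^sPW^sf$ with $V_{s+1}f\perp U^s\g K$. Telescoping, with $O'f=(PW^sf)_{s<t}$,
\begin{equation}\label{tele}
 v\,b(f)-b_t(V_tf)\,v=T(O'f),\qquad f\in\g L_t .
\end{equation}
Let $f_1,\dots,f_m$, with $m\le dt$, be an orthonormal eigenbasis of $D_t=O'^*O'$ in $\g L_t$. The eigenvalues $\lambda_j$ are positive, because $O'f=0$ forces $f\perp\g L_t$. The vectors $\bg_j=\lambda_j^{-1/2}O'f_j$ are orthonormal. Finally, put $\psi(x)=x\log(\e/x)$, which is increasing and concave on $[0,1]$.

Our first lemma adapts the bound of Fourier entropy by influences known for Boolean functions.

\begin{lemma}\label{upper}
Let $\g X$ be graded and $w_j=\|T(\bg_j)\sqrt\varrho\|_2^2+\|T(i\bg_j)\sqrt\varrho\|_2^2$. Then $\sum_jw_j\le2dt$ and
\[
 \Sn(\sigma)\lesssim\sum_j\psi\bigl(\min\{1,\lambda_j(1+w_j)\}\bigr).
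\]
\end{lemma}

\begin{proof}
The real quadratic form $\bg\mapsto\|T(\bg)\sqrt\varrho\|_2^2$ equals $1$ on unit vectors supported at a single time. Its trace is therefore $2dt$, which proves the first claim.

Write $V_t=K|V_t|$ on $\g L_t$ with $K$ unitary. Then $\|V_tf_j-Kf_j\|\le\lambda_j$. Let $\Gamma$ be the second quantisation of $K$ and put $y_\bj=\Gamma^*x_\bj$. Equip $\cl A(\g L_t)$ with the scalar product $\omega_\kappa(x^*y)$ and its norm $\|\cdot\|_\kappa$. The density matrix $\sum_\bj|y_\bj\rangle\langle y_\bj|$ on this space has the same non-zero spectrum as $\sigma$.

In each mode $f_j$, the elements $1,a,a^*,a^*a-\kappa$ are orthogonal. After normalisation, their ordered products form an orthonormal basis. The diagonal of the density matrix in this basis is a probability distribution on $m$ letters with four values each, and its Shannon entropy is at least $\Sn(\sigma)$. Let $p_j$ be the probability that the $j$-th letter is not $1$. Subadditivity gives $\Sn(\sigma)\lesssim\sum_j\psi(p_j)$.

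Let $\partial_fy=b(f)y\mp y\,b(f)$ be the graded commutator. If $f\in\{f_j,if_j\}$, $y$ belongs to mode $j$ and $y'$ to the other modes, then $\partial_f(yy')=(\partial_fy)y'$. On the four-dimensional algebra of mode $j$, the common kernel of these two maps is $\Cx1$. Expanding in the basis of the other modes, we find
\[
 p_j\lesssim\sum_{f=f_j,\,if_j}\ \sum_\bj\|\partial_fy_\bj\|_\kappa^2=\sum_{f=f_j,\,if_j}\bigl\|\bigl(v\,b(f)-b_t(Kf)v\bigr)\sqrt\varrho\bigr\|_2^2 .
\]
By~\eqref{tele}, the right-hand side is $\lesssim\lambda_j(1+w_j)$.
\end{proof}

For a non-degenerate partition, $T$ can be traded for an operator on $\cl E$. The device is the one behind the Kraus span condition in noisy quantum metrology~\cite{fi}.

\begin{lemma}\label{span}
Let $\g X$ be non-degenerate. There is a real-linear map $h$ from $\g K$ to the Hermitian $n\times n$ matrices that anticommute with $\epsilon$, such that the operators
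\[
 h_s(g)=\epsilon^{\otimes s}\otimes h(g)\otimes1,\qquad h(\bg)=\sum_{s<t}h_s(g_s)
\]
on $\cl E$ satisfy $v^*h(\bg)v=v^*T(\bg)$ and $\|h(\bg)\|+\|T(\bg)\|\lesssim\|\bg\|$.
\end{lemma}

\begin{proof}
For $g$ in a real basis of $\g K$, write $b(g)=\sum_{jk}h(g)_{jk}\,x_j^*x_k$. Since $b(g)$ is Hermitian and odd, we may replace $h(g)$ by its Hermitian odd part. Extend linearly. Then $v_s^*h_s(g)v_s=b_s(U^sg)$. The terms of $h(\bg)$ anticommute, so $h(\bg)^2=\sum_sh_s(g_s)^2\lesssim\|\bg\|^2$.

Next, $h(\bg)v-T(\bg)=\sum_s\Delta_s$ with
\[
 \Delta_s=v_{t-1}\cdots v_{s+1}\bigl(h_s(g_s)v_s-v_sb_s(U^sg_s)\bigr)v_{s-1}\cdots v_0 .
\]
The middle factor is annihilated by $v_s^*$. Hence $v^*\Delta_s=0$, and $\Delta_{s'}^*\Delta_s=0$ for $s'<s$. It follows that $\|\sum_s\Delta_s\|^2\le\sum_s\|\Delta_s\|^2\lesssim\|\bg\|^2$.
\end{proof}

\begin{lemma}\label{major}
Let $\g X$ be non-degenerate and put $\xi(\bg)=\tr\sqrt\sigma\,h(\bg)\sqrt\sigma\,h(\bg)$. Then $\sum_j\xi(\bg_j)^2\lesssim\Sn(\sigma)$.
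\end{lemma}

\begin{proof}
Let first $c_1,\dots,c_t$ be anticommuting Hermitian unitaries whose odd products have expectation zero in $\sigma$. Put $\xi_s=\tr\sqrt\sigma c_s\sqrt\sigma c_s$. We claim that
\begin{equation}\label{cliff}
 \sum_s\xi_s^2\le8\,\Sn(\sigma).
\end{equation}
For an ordered product $c_I$ we have $|\tr\sigma c_I|^2=i^{|I|}(\tr\sigma c_I)^2$. Hence, for real $\tau_s$,
\begin{align*}
 \tr(\sigma\otimes\bar\sigma)\prod_s(1+\tau_s\,c_s\otimes\bar c_s)
 &=\tr(\sigma\otimes\sigma)\prod_s(1+i\tau_s\,c_s\otimes c_s)\\
 &\le\prod_s(1+\tau_s^2)^{1/2},
\end{align*}
an estimate that also appears in~\cite{lb}. The $c_s\otimes\bar c_s$ commute. For $Y=\frac12\sum_s\xi_s\,c_s\otimes\bar c_s$, the choice $\tau_s=\tanh(\xi_s/2)$ therefore gives $\log\tr(\sigma\otimes\bar\sigma)\e^Y\le\frac14\sum_s\xi_s^2$. In the canonical purification of $\sigma$, the mean of $Y$ is $\frac12\sum_s\xi_s^2$. The relative entropy of that purification with respect to $\sigma\otimes\bar\sigma$ is $2\Sn(\sigma)$. The variational inequality $\Sn(\rho|\rho')\ge\tr\rho Y-\log\tr\rho'\e^Y$ now yields~\eqref{cliff}.

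Fix $g$ and scale it so that $h=h(g)$ is a contraction. On $\Cx^n\oplus\Cx^n$, the Hermitian unitary
\[
 \tilde h=\begin{pmatrix}h&\sqrt{1-h^2}\\ \sqrt{1-h^2}&-h\end{pmatrix}
\]
anticommutes with $\tilde\epsilon=\epsilon\oplus(-\epsilon)$. So the $h_s(g)$ are compressions of the anticommuting Hermitian unitaries $\tilde\epsilon^{\otimes s}\otimes\tilde h\otimes1$. Their odd products have expectation zero, since $\sigma$, extended by zero, commutes with $\tilde\epsilon^{\otimes t}$. An orthogonal transformation of these unitaries diagonalises the real symmetric matrix $[\tr\sqrt\sigma\,h_s(g)\sqrt\sigma\,h_{s'}(g)]_{s,s'}$. By~\eqref{cliff}, its squared Hilbert--Schmidt norm is at most $8\Sn(\sigma)$.

As $g$ runs over a real orthonormal basis of $\g K$, these matrices are, up to the scaling, the $2d$ diagonal blocks of the positive quadratic form $\xi$. The squared Hilbert--Schmidt norm of $\xi$ is thus $\lesssim\Sn(\sigma)$, and it dominates $\sum_j\xi(\bg_j)^2$.
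\end{proof}

\begin{theorem}\label{entropy}
For every unitary $U$ and every non-degenerate partition $\g X$ in $\cl A(\g K)$,
\[
 \En[\omega_\kappa,\g X_t]\asymp\tr D_t\log(\e/D_t),
\]
with constants that depend only on $\g X$, $d$ and $\kappa$. In particular
\[
 N(t)\lesssim\En[\omega_\kappa,\g X_t]\lesssim N(t)\log\frac{\e\,d\,t}{N(t)} .
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{span} we have $w_j\lesssim1$, so Lemma~\ref{upper} gives $\Sn(\sigma)\lesssim\sum_j\psi(\lambda_j)$. The second display follows from the first by concavity and $m\le dt$. It remains to prove that $\sum_j\psi(\lambda_j)\lesssim\Sn(\sigma)$.

In the Jordan--Wigner representation for the basis $(f_j)$, we have $\cl F=(\Cx^2)^{\otimes m}$, $\varrho=\mathrm{diag}(1-\kappa,\kappa)^{\otimes m}$ and $b(f_j)=\mathsf Z^{\otimes(j-1)}\otimes\mathsf X\otimes1$, with Pauli matrices $\mathsf X$ and $\mathsf Z$. Let $\cl G=\cl G_1\otimes\dots\otimes\cl G_m$ be a copy of $\cl F$. With $\nu$ running over the occupation number basis, put
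\[
 \Psi=\sum_\nu\sqrt{\varrho_\nu}\;|\nu\rangle\otimes v|\nu\rangle\in\cl G\otimes\cl F\otimes\cl E .
\]
Write $B_j=h(\bg_j)$. The trace norm of $\sqrt\varrho\,b(f_j)\sqrt\varrho$ and its trace against $b(f_j)$ both equal $2\sqrt{\kappa(1-\kappa)}$. By Lemma~\ref{span}, \eqref{tele} and $\|V_tf_j\|\le1-\lambda_j/2$,
\begin{align}
 \langle\Psi,(b(f_j)\otimes1\otimes B_j)\Psi\rangle
 &=\lambda_j^{-1/2}\tr\sqrt\varrho\,b(f_j)\sqrt\varrho\,\bigl(b(f_j)-v^*b_t(V_tf_j)v\bigr)\nonumber\\
 &\ge\sqrt{\kappa(1-\kappa)\lambda_j}.\label{corr}
\end{align}

Apply $\epsilon^{\otimes t}$ to $\cl E$ when $\nu_1+\dots+\nu_{j-1}$ is odd. This is a unitary on $\cl G_{<j}\otimes\cl E$. Let $\rho_j$ be the resulting state on $\cl G_j\otimes\cl E$. Its restriction to $\cl E$ is still $\sigma$, because the restriction of each $v|\nu\rangle$ commutes with $\epsilon^{\otimes t}$. As $B_j$ is odd, $\tr\rho_j(\mathsf X\otimes B_j)$ equals the left-hand side of~\eqref{corr}. Let $\rho'=\mathrm{diag}(1-\kappa,\kappa)\otimes\sigma$ and let $I_j=\Sn(\rho_j|\rho')$ be the mutual information of $\rho_j$. The state on $\cl G$ is a product, so monotonicity of the mutual information $I$ and a telescoping sum give
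\begin{equation}\label{chain}
 \sum_jI_j\le\sum_jI(\cl G_j:\cl G_{<j}\cl E)=I(\cl G:\cl E)\le2\,\Sn(\sigma).
\end{equation}

We estimate $I_j$ by the Bogoliubov--Kubo--Mori metric, as in~\cite{gr}, working on the support of $\sigma$. For $\tau>0$ with eigenvalues $\tau_k$, and Hermitian $X$ written in an eigenbasis of $\tau$, let
\[
 \cl Q_\tau(X)=\int_0^\infty\tr X(\tau+u)^{-1}X(\tau+u)^{-1}\,\dd u=\sum_{k,l}\frac{|X_{kl}|^2}{\ell(\tau_k,\tau_l)},
\]
where $\ell(x,y)=(x-y)/\log(x/y)$ and $\ell(x,x)=x$. This form decreases when $\tau$ increases. Both $\rho_j$ and $\rho'$ are bounded by $2(1\otimes\sigma)$, as one sees by averaging over the four Pauli conjugations. Taylor's formula gives
\[
 I_j=\int_0^1(1-u)\,\cl Q_{\rho'+u(\rho_j-\rho')}(\rho_j-\rho')\,\dd u\ge\tfrac14\cl Q_{1\otimes\sigma}(\rho_j-\rho').
\]
Since $\tr\rho'(\mathsf X\otimes B_j)=0$, the Cauchy--Schwarz inequality and~\eqref{corr} yield
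\[
 I_j\gtrsim\lambda_j/\beta_j,\qquad\beta_j:=\sum_{k,l}|(B_j)_{kl}|^2\,\ell(\sigma_k,\sigma_l).
\]

For every $L>0$ we have $\ell(x,y)\le(x+y)/L+\e^{L/2}\sqrt{xy}$, according to whether $|\log(x/y)|$ exceeds $L$ or not. Hence $\beta_j\lesssim1/L+\e^{L/2}\xi(\bg_j)$. Take $L=\frac14\log(\e/\lambda_j)$. If $\xi(\bg_j)\le\lambda_j^{1/4}$, then $\beta_j\lesssim1/L$ and $I_j\gtrsim\psi(\lambda_j)$. Otherwise $\xi(\bg_j)^2\ge\sqrt{\lambda_j}\gtrsim\psi(\lambda_j)$. In both cases
\[
 \psi(\lambda_j)\lesssim I_j+\xi(\bg_j)^2 .
\]
Sum over $j$ and use~\eqref{chain} and Lemma~\ref{major}.
\end{proof}

Thus the trap gives the correct growth exponent for every non-degenerate partition. Since $x\le\psi(x)\lesssim x^a$, Theorem~\ref{bern} even shows that for a Bernoulli spectrum
\[
 \En[\omega_\kappa,\g X_t]\asymp t^{1-\chi}(\log t)^{-3/2}.
\]

For arbitrary partitions there can be no lower bound, as a single unitary produces no entropy. The upper bound of Theorem~\ref{entropy} fails too, and our last result gives its optimal replacement.

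\begin{theorem}\label{general}
For every operational partition $\g X$ in $\cl A(\g K)$ and all integers $k,t\ge1$,
\begin{equation}\label{gen}
 \En[\omega_\kappa,\g X_t]\le C\,\bigl(N(kt)+t/k\bigr)\log(2k),
\end{equation}
where $C$ depends only on $d$ and $\kappa$. The entropy is therefore $o(t)$ if $\mu$ is singular. If $N(t)=t^{1-\gamma+o(1)}$, then
\[
 \En[\omega_\kappa,\g X_t]\le t^{\frac{2-2\gamma}{2-\gamma}+o(1)} .
\]
For every $0<\gamma<1$ this exponent is attained by an example with $d=2$.
\end{theorem}

\begin{proof}
Adjoin to $\g H$ and to $\g K$ a new orthogonal unit vector $f_0$ fixed by $U$. This replaces $N$ by $N+1\le2N$. The homomorphism $a(f)\mapsto i\,b(f_0)a(f)$ preserves the state and the dynamics, and its values are even. We may therefore assume that $\g X$ is graded.

Let $Q$ be the spectral projector of $D_t$ for $(1/k,1]$. From $D_{kt}=\sum_{l<k}W^{*lt}D_tW^{lt}$ we get
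\[
 N(kt)\ge k\tr D_tW^{kt}W^{*kt}\ge\tr QW^{kt}W^{*kt}\ge\tr Q-N(kt).
\]
So at most $2N(kt)$ of the $\lambda_j$ exceed $1/k$, and
\[
 \sum_j\min\{1,\lambda_j(1+w_j)\}\le2N(kt)+3dt/k .
\]
Lemma~\ref{upper} and $\psi(x)\le x\log k+1/k$ now give~\eqref{gen}. For singular $\mu$ we have $N(t)=o(t)$; let first $t$ and then $k$ tend to infinity. The bound on the exponent follows with $k=\lceil t^{\gamma/(2-\gamma)}\rceil$.

To show that it is attained, write $\gamma=4/(\alpha+4)$, so that the exponent in question is $\alpha/(\alpha+2)$. Let $\mu_0=\delta_0+\sum_{l\ge2}l^{-2}\delta_{2^{-l}}$, and let $y_l$ be the zero of its transform $\Phi_0$ in $(2^{-l-1},2^{-l})$. All atoms but the nearest contribute $O(2^l)$ to $\Phi_0(y_l)$. So $y_l$ is at distance $\gtrsim l^{-2}2^{-l}$ from the atoms of $\mu_0$.

Put $n_l=\lceil2^{\alpha l}\rceil$ and $t_l=4^ln_l$. For each sufficiently large $l$, add a cluster of $n_l$ atoms of mass $1/t_l$ at the points $y_l+j/t_l$, $0\le j<n_l$. Call the resulting measure $\mu'$. On the disc $|\zeta-y_l|\le2\cdot4^{-l}$ its transform has three parts.
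\begin{itemize}
\item $|\Phi_0|\lesssim l^4$, because the derivative is $O(l^44^l)$.
\item Any other cluster $l'$ is separated from the disc by an atom of $\mu_0$ and contributes $O(l'^22^{-l'})$. The total is $O(1)$.
\item Cluster $l$ contributes $O(l)$ at height $1/t_l$. The same holds on the real axis if the nearest atom is omitted.
\end{itemize}

Let $U$ be multiplication by $\e^{2\pi ix}$ on $L^2(\mu')$, and let $N'$ belong to the trap spanned by the constant function. At height $1/t_l$ above cluster $l$ we have $\re\Phi\gtrsim1$ and $|\Phi|\lesssim l^4$. By~\eqref{rankone}, $N'(t_l)\gtrsim n_ll^{-8}$, and $N'$ is monotone. Let $\g X$ be the absorbing partition of this one mode. Theorem~\ref{entropy}, applied to that mode, gives
\begin{equation}\label{big}
 \En[\omega_\kappa,\g X_t]\ge t^{\alpha/(\alpha+2)-o(1)} .
\end{equation}

Now let $\g K$ be spanned by the constant function and the eigenvector at $0$, so that $\g X$ lies in $\cl A(\g K)$. Then $N-1$ is the number absorbed by the one-state trap with measure $\mu'-\delta_0$, to which we apply Lemma~\ref{dual}. Removing $\delta_0$ changes the transform near cluster $l$ by a term of order $2^l$. For large $l$, the zeros inside that cluster therefore have $\nu_y\lesssim16^{-l}/n_l$. There are at most two other zeros in $(2^{-l-1},2^{-l})$, and they have $\nu_y\lesssim l^24^{-l}$. Hence
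\[
 N(t)\lesssim\log(2t)+\sum_l\min\{n_l,16^{-l}t\}\lesssim t^{\alpha/(\alpha+4)}=t^{1-\gamma}.
\]
Finally, compare~\eqref{big} with~\eqref{gen} for $k=\lceil t^{2/(\alpha+2)+\eta}\rceil$, with $\eta>0$ arbitrary. This forces $N(kt)\ge t^{\alpha/(\alpha+2)-o(1)}$. So $N(t)=t^{1-\gamma+o(1)}$, and the exponent in~\eqref{big} is exact.
\end{proof}

\end{document}
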